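\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Finite time blow-up and condensation without symmetry for a weakly collisional Bose gas in a harmonic trap.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} When collisions are rare on the time scale of the oscillations, the hard sphere Boltzmann--Nordheim equation in a harmonic trap with rationally independent frequencies reduces to an averaged kinetic equation on the six-dimensional phase space. We justify this limit, and we prove that every solution of the averaged equation below the critical temperature becomes unbounded before a time which depends only on its mass and energy. No symmetry of the data and no ergodic approximation are assumed. We also prove that, if the solution is continued by means of a large cap on the occupation numbers, the excess mass gathers at a single point of the phase space in a time which is independent of the cap.

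\section{Introduction}

The distribution $F(t,x,p)$ of a dilute gas of bosons in a harmonic trap with frequencies $\omega=(\omega_1,\omega_2,\omega_3)$ obeys, at the kinetic level, the Boltzmann--Nordheim equation (cf. \cite{Nor}):
\begin{gather}
\partial_tF+\frac1\varepsilon\sum_{j=1}^3\omega_j\big(p^{(j)}\partial_{x^{(j)}}-x^{(j)}\partial_{p^{(j)}}\big)F=Q(F),\qquad x,p\in\R^3,\label{full}\\
Q(F)(p_1)=\int_{\R^3}\int_{S^2}|p_1-p_2|\,q(F)\,d\sigma\,dp_2,\label{Q}\\
q(F)=F_3F_4(1+F_1+F_2)-F_1F_2(1+F_3+F_4).\label{q}
\end{gather}
Here $F_i=F(t,x,p_i)$ and $p_{3,4}=\frac12(p_1+p_2)\pm\frac12|p_1-p_2|\sigma$. Subscripts of points label particles, and superscripts label coordinates. The position $x^{(j)}$ has been multiplied by $\omega_j$, and $\varepsilon$ is the ratio of the collision rate to the frequencies of the trap. The hard sphere kernel $|p_1-p_2|$ is the one which describes cold atoms with contact interactions.

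We study the weakly collisional regime $\varepsilon\to0$. We assume throughout that $\omega\cdot n\ne0$ for all $n\in\mathbb Z^3\setminus\{0\}$, which holds for almost every trap. Let $z=x+ip\in\C^3$. For $\theta\in\T^3$, let $e^{i\theta}z$ be the point with coordinates $e^{i\theta_j}z^{(j)}$. The function $f^\varepsilon(t,z)=F(t,e^{-i\omega t/\varepsilon}z)$ solves
\begin{equation}
\partial_tf^\varepsilon=Q_{\omega t/\varepsilon}(f^\varepsilon),\label{inter}
\end{equation}
where $Q_\theta(f)(z)$ is the integral (\ref{Q}) computed in the three-dimensional Euclidean space $L_\theta(z)=z+ie^{i\theta}\R^3$. We call these spaces \emph{fibres}. A fibre is a set of states which occupy the same position at some phase of the oscillation. We will prove that, as $\varepsilon\to0$, the solutions of (\ref{inter}) converge to those of
\begin{equation}
\partial_tf=\overline Q(f):=\int_{\T^3}Q_\theta(f)\,d\theta,\qquad z\in\C^3,\label{avg}
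\end{equation}
where $d\theta$ has total mass one. Physicists call an average of this kind a secular approximation (cf. \cite{CS}). For collision operators in strong magnetic fields it has been studied in \cite{BG}.

Equation (\ref{avg}) preserves the mass, the centre and the internal energy:
\begin{equation}
M=\int f\,dz,\qquad \bar z=\frac1M\int zf\,dz,\qquad E=\int|z-\bar z|^2f\,dz.\label{cons}
\end{equation}
The Bose--Einstein distributions $(e^{\alpha+\beta|z-\bar z|^2}-1)^{-1}$ with $\alpha,\beta>0$ are stationary solutions. For $\alpha=0$ we write $\mathcal P_\beta(z)=(e^{\beta|z|^2}-1)^{-1}$, and we set $\mathcal P_\infty=0$. The largest mass which these distributions can carry at energy $E$ is
\begin{equation}
M_c(E)=\int\mathcal P_{\beta_E}\,dz=\frac{\pi^3\zeta(3)}{\beta_E^{3}},\qquad \beta_E=\Big(\frac{3\pi^3\zeta(4)}{E}\Big)^{1/4}.\label{Mc}
\end{equation}
The gas is below the critical temperature if $M>M_c(E)$. The question is whether the excess mass then produces a singularity in finite time, or only as $t\to\infty$.

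For spatially homogeneous and isotropic solutions the answer is known. X.~Lu constructed global measure valued solutions and proved their convergence to equilibrium (cf. \cite{Lu1}, \cite{Lu2}). Blow-up and condensation in finite time were obtained for concentrated data by M.~Escobedo and J.~J.~L.~Vel\'azquez in \cite{EV1} (see also \cite{Lu3}), and for all the data below the critical temperature in \cite{EV2}. Other cross sections are treated in \cite{CL}, \cite{LuoLiu}. These proofs of singularity formation rely on a monotonicity formula for the cubic terms, which is available when the distribution is a function of the energy alone.

Without isotropy, the known results for hard spheres include local well-posedness (cf. \cite{BE}) and global existence for a class of data at high temperature (cf. \cite{LiLu}). A space dependent problem with a truncated kernel is considered in \cite{AN}, and non-radial condensation for a different model, a three-wave equation, in \cite{ST}. To our knowledge it had not been proved, with or without a trap, that hard sphere bosons below the critical temperature must develop a singularity in finite time if isotropy is dropped. The physical literature on traps usually avoids the difficulty by means of the ergodic approximation, which projects the equation onto functions of the energy (cf. \cite{BZS}, \cite{HWC}, \cite{LRW}). This is an additional closure assumption, because the motion in a harmonic trap is not ergodic on the energy shells.

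In this paper we answer the question for (\ref{avg}). Theorem \ref{main} states that every solution with $M>M_c(E)$ blows up before a time $T_0(M,E)$. Theorem \ref{cond} describes the condensate. We do not prove blow-up for (\ref{full}) at a fixed $\varepsilon>0$, nor for the homogeneous equation without a trap. What our results imply for (\ref{full}) is stated in Subsection \ref{secfull}.

The mechanism is the following. A mass $m$ which occupies a ball of radius $r$ in $\C^3$, far from equilibrium, produces entropy at a rate of order $m^2/r^2$. In a homogeneous gas the corresponding rate is only $m^2r$. Since the entropy is bounded, a trapped gas cannot hold its excess mass at small positive scales for long. We turn this into a functional inequality: \emph{the entropy production is bounded below by a positive constant on the set of all the integrable distributions with given $M>M_c(E)$.}

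The main difficulty is that collisions between highly occupied states produce almost no entropy if the outgoing states are highly occupied too. We must show that no set of small measure is closed under collisions in this sense, unless its mass sits near one point. We first prove that two separated groups of particles on a fibre fill a definite part of it. This step uses the estimate of the gain term on planes due to T.~Carleman \cite{Ca}, and the smoothing effect of its iteration (cf. \cite{A}, \cite{PW}). It is not enough, since a single fibre is itself closed under collisions. A logarithmic divergence then shows that the filled fibres must be in general position, and the fibres which join them fill a set of positive measure. Finally we sum over dyadic scales a bound for separated groups of particles, which leaves an atom as the only way of storing mass. This last technique is that of \cite{EV1}, where the bound comes from the monotonicity formula. The use of the entropy to locate the excess mass appears in \cite{Lu2}, \cite{EV2}.

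The paper is organized as follows. The results are stated in Section 2. Section 3 deals with the Cauchy problem and the limit $\varepsilon\to0$. In Section 4 we identify the pointwise limits of distributions with small entropy production. Sections 5 and 6 contain the geometric argument described above, and Section 7 applies it at all small scales. The blow-up result is proved in Section 8 and the condensation results in Section 9.

The letters $c,C$ denote positive constants whose values may vary. We write $\jb z=(1+|z|^2)^{1/2}$. The open ball of $\C^3$ with centre $a$ and radius $r$ is $B(a,r)$, and $B_r=B(0,r)$. Integrals and volumes in a fibre refer to its three-dimensional Lebesgue measure. All the functions are Borel and take finite values.

\section{Main results.}

\subsection{Definition of solution.}

We fix $s>8$. Let $X_s$ be the Banach space of the continuous functions on $\C^3$ such that $\|f\|_s=\sup\jb z^s|f(z)|<\infty$.

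\begin{definition}
A solution of (\ref{avg}) on $[0,T)$ is a nonnegative function $f\in C^1([0,T);X_s)$ which satisfies the equation at every point.
\end{definition}

By Theorem \ref{lwp} below, each nonnegative $f_0\in X_s$ is the initial value of a unique solution, defined on a maximal interval $[0,T_{\max})$.

\subsection{Blow-up result.}

\begin{theorem}\label{main}
Let $E>0$ and $M>M_c(E)$. There exists $T_0=T_0(M,E)<\infty$ such that, for every nonnegative $f_0\in X_s$ with mass $M$ and internal energy $E$, the solution of (\ref{avg}) satisfies
\[
T_{\max}\le T_0,\qquad\limsup_{t\to T_{\max}^-}\|f(t)\|_{L^\infty(\C^3)}=\infty.
\]
\end{theorem}

\begin{remark}
The threshold cannot be lowered. If $0<M<M_c(E)$, there is a bounded Bose--Einstein distribution with these values of the mass and the energy. The time $T_0$ is obtained by compactness and is not explicit.
\end{remark}

\subsection{Capped solutions.}

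The cubic terms in (\ref{avg}) are not defined for general measures. We therefore continue the solutions past $T_{\max}$ by means of a vanishing regularization, as is done in \cite{H} for bosonic Fokker--Planck equations. For $1\le N\le\infty$ let $\xi(y)=\min\{1,(2-y/N)_+\}$. We write $q=q_+-q_-$ and we define
\begin{equation}
q^N(f)=\xi(f_1)\xi(f_2)\,q_+(f)-\xi(f_3)\xi(f_4)\,q_-(f).\label{qN}
\end{equation}
Thus a collision is slowed down only if it feeds a state whose occupation number exceeds $N$. Replacing $q$ by $q^N$ we obtain operators $Q^N_\theta$, $\overline Q{}^N$ and the capped equation
\begin{equation}
\partial_tf^N=\overline Q{}^N(f^N),\qquad f^N(0)=f_0.\label{cap}
\end{equation}
For $N=\infty$ this is (\ref{avg}). For $\|f_0\|_\infty\le N<\infty$ the solution is global and preserves (\ref{cons}) (cf. Theorem \ref{lwp}). By uniqueness, it coincides with the solution of (\ref{avg}) as long as the latter stays below $N$.

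\subsection{Finite time condensation results.}

\begin{theorem}\label{cond}
Let $E>0$, $M>M_c(E)$, $0<\gamma<\frac16$ and $\eta>0$. There exist finite numbers $T_*$ and $N_*$, depending only on $M,E,\gamma,\eta$, with the following property. Let $f_0$ be as in Theorem \ref{main} and let $\max\{N_*,\|f_0\|_\infty\}\le N<\infty$. Then, for every $t\ge0$ outside a set of measure at most $T_*$, there exist $a\in B(\bar z,\eta)$ and $\beta\in[\beta_E,\infty]$ such that
\begin{equation}
\int_{\C^3}\big|f^N(t,z)\one_{\{|z-a|\ge N^{-\gamma}\}}-\mathcal P_\beta(z-\bar z)\big|\,dz\le\eta.\label{profile}
\end{equation}
In particular, at these times,
\begin{equation}
\int_{B(a,N^{-\gamma})}f^N(t,z)\,dz\ge M-M_c(E)-\eta.\label{atom}
\end{equation}
\end{theorem}

Since $f^N\le2N$, the exponent $\frac16$ cannot be improved. For even data the point $a$ is pinned at the origin, and we obtain a Dirac mass in every limit.

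\begin{corollary}\label{even}
Suppose in addition that $f_0(-z)=f_0(z)$ and $3\eta<M-M_c(E)$. Let $T>T_*$. Every weak limit, as $N\to\infty$, of the measures $f^N\,dz\,dt$ on $[0,T]\times\C^3$ gives to $[0,T]\times\{0\}$ a mass at least $(T-T_*)(M-M_c(E)-\eta)$.
\end{corollary}

\begin{remark}
We do not prove that $\beta=\beta_E$ in (\ref{profile}), because we do not exclude that some energy escapes to infinity. Such a loss can only lower the temperature and enlarge the condensate.
\end{remark}

\subsection{Relation with the equation before averaging.}\label{secfull}

\begin{theorem}\label{limit}
Let $1\le N\le\infty$, $f_0\in X_s$, $0\le f_0\le2N$ and $8<s'<s$. Suppose that the solution $f$ of (\ref{cap}) is defined on $[0,T]$. For $\varepsilon$ small, the equation $\partial_tf^\varepsilon=Q^N_{\omega t/\varepsilon}(f^\varepsilon)$ with initial value $f_0$ has a unique nonnegative solution which is continuous on $[0,T]\times\C^3$ and bounded in $X_{s'}$. Moreover, $\sup_{t\le T}\|f^\varepsilon(t)-f(t)\|_{s'}\to0$ as $\varepsilon\to0$.
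\end{theorem}

Hence, if $M>M_c(E)$, the solution of (\ref{full}) with initial value $f_0$ exceeds any prescribed occupation number before the time $T_0$, provided that $\varepsilon$ is small. In the same way, Theorem \ref{cond} holds on bounded time intervals for the capped version of (\ref{full}) when $\varepsilon$ is small. In the original variables the condensate stays near the classical orbit $e^{-i\omega t/\varepsilon}\bar z$.

\section{Local well-posedness and the weak collision limit.}

\subsection{Geometrical preliminaries.}

The fibres are the products $L=\ell_1\times\ell_2\times\ell_3$ of three real lines of $\C$. We write $L=e^{i\theta}(x+i\R^3)$ and we use the measure $dL=d\theta\,dx$. It is the product of three copies of the motion invariant measure $d\ell$ on lines. The set of the fibres which meet a given ball has finite measure. Fubini's Theorem, and polar coordinates in each factor $\C$, give
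\begin{gather}
\int dL\int_L\Phi(z,L)\,dz=\int_{\C^3}dz\int_{\T^3}\Phi(z,L_\theta(z))\,d\theta,\label{F1}\\
\int_{\T^3}d\theta\int_{L_\theta(z)}\phi=\int_{\C^3}W(z-z')\phi(z')\,dz',\qquad W(y)=\frac{1}{\pi^3|y^{(1)}||y^{(2)}||y^{(3)}|}.\label{F2}
\end{gather}
Therefore
\begin{equation}
\int dL\iint_{L\times L}\Phi(z,z')\,dz\,dz'=\iint_{\C^3\times\C^3}\Phi(z,z')W(z-z')\,dz\,dz'.\label{F3}
\end{equation}
We will use repeatedly that $W$ is bounded below on bounded sets.

On each fibre we have the measure $d\mu_L=|z_1-z_2|\,d\sigma\,dz_1\,dz_2$ on the set of collisions. It is invariant under the exchanges $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$. The four points of a collision are the vertices of a rectangle, so that $z_1+z_2=z_3+z_4$ and $|z_1|^2+|z_2|^2=|z_3|^2+|z_4|^2$. Carleman's representation (cf. \cite{Ca}, \cite{V}) reads
\begin{equation}
d\mu_L=4\,\frac{dz_1\,dz_3}{|z_1-z_3|}\,dA.\label{Carl}
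\end{equation}
Here $dA$ is the area element of $z_2$ on the plane through $z_3$ orthogonal to $z_1-z_3$, or equivalently that of $z_4$ on the parallel plane through $z_1$.

We now define the lower bound for the entropy production which will be used in the whole paper. Given $\delta>0$, $0<N\le\infty$ and $h\ge0$, let
\begin{gather}
J=h_1h_2(\delta+h_3+h_4)-h_3h_4(\delta+h_1+h_2),\notag\\
\Delta(h)=\frac{(J_+)^2}{h_1h_2(\delta+h_3)(\delta+h_4)}\,\one_{\{h_3\le N,\ h_4\le N\}},\label{Delta}\\
\D_L(h)=\int\Delta(h)\,d\mu_L,\qquad\D_{\delta,N}(h)=\int\D_L(h)\,dL,\notag
\end{gather}
with $\Delta=0$ if $h_1h_2=0$. The parameter $\delta$ is needed for rescaling. The integrand $\Delta$ is homogeneous of degree two in $(h,\delta,N)$, while $dL$ and $d\mu_L$ have degrees three and seven in $z$. Hence
\begin{equation}
h(z)=\lambda^{-1}f(a+rz)\quad\Longrightarrow\quad\D_{1,N}(f)=\lambda^2r^{10}\,\D_{1/\lambda,N/\lambda}(h).\label{scale}
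\end{equation}

\subsection{The well-posedness Theorem.}

\begin{theorem}\label{lwp}
Let $1\le N\le\infty$ and let $f_0\in X_s$ be nonzero, with $0\le f_0\le2N$. Then (\ref{cap}) has a unique maximal solution $f\in C^1([0,T_{\max});X_s)$. It satisfies $0\le f\le2N$, it preserves (\ref{cons}), and
\begin{equation}
\int_0^{T_{\max}}\D_{1,N}(f(t))\,dt\le C_0E^{3/4},\label{H}
\end{equation}
where $C_0$ is a numerical constant. If $T_{\max}<\infty$, then $\|f(t)\|_\infty$ is unbounded as $t\to T_{\max}^-$. In particular $T_{\max}=\infty$ if $N<\infty$.
\end{theorem}

The proof requires two estimates. Let $w=\jb z^{-s}$ and
\[
\nu_\theta[f](z)=\int_{L_\theta(z)}|z-z'|f(z')\,dz',\qquad\bar\nu[f]=\int_{\T^3}\nu_\theta[f]\,d\theta.
\]

\begin{lemma}\label{gain}
For $0\le f\in X_s$ we have, on the fibre $L_\theta(z_1)$,
\begin{equation}
\iint f_3f_4\,|z_1-z_2|\,d\sigma\,dz_2\le C\|f\|_s\,w(z_1)\,\nu_\theta[f](z_1).\label{gain1}
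\end{equation}
Moreover, uniformly in $z$ and $t$,
\begin{equation}
\bar\nu[w]\le C,\qquad\int_t^{t+\tau}\nu_{\omega t'/\varepsilon}[w]\,dt'\le C(\tau+\varepsilon).\label{gain2}
\end{equation}
\end{lemma}

\begin{proof}
Up to the exchange $3\leftrightarrow4$, every collision satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $|z_4-z_1|\le\min\{|z_3-z_1|,\frac12\jb{z_1}\}$;
\item[(b)] $|z_3-z_1|\ge\frac12\jb{z_1}$ and $|z_4|\ge|z_3|$.
\end{itemize}
In case (a) we have $w_4\le Cw_1$, and $z_4$ lies in a disc of radius $|z_3-z_1|$. In case (b) we have $2|z_4|^2\ge|z_1|^2$, so that $\int w_4\,dA\le C\jb{z_1}^{2-s}$. In both cases $\int w_4\,dA\le Cw_1|z_3-z_1|^2$, and (\ref{gain1}) follows from (\ref{Carl}).

Let $x+ip=e^{-i\theta}z$. Then
\[
\nu_\theta[w](z)\le C(1+|p|)\jb x^{4-s}\le C+C\sum_{j=1}^3\frac{|p^{(j)}|}{1+|x^{(j)}|^2}.
\]
The $j$-th term of the sum depends only on $\theta_j$ and equals $|\partial_{\theta_j}\arctan x^{(j)}|$. Its integral over a period is at most $2\pi$, which gives (\ref{gain2}).
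\end{proof}

\begin{lemma}\label{logest}
If $0\le f\in X_s$ and $\|f\|_\infty+\int\jb z^2f\le A$, then $\bar\nu[f]\le C(A)\log(e+\|f\|_s)$.
\end{lemma}

\begin{proof}
Let $R=e+\|f\|_s$ and $\lambda=\log R\ge1$. By (\ref{F2}), $\bar\nu[f](z)$ is bounded by three integrals like $\int f(z')(r_2r_3)^{-1}dz'$, where $r_j=|z^{(j)}-z'^{(j)}|$.

In the region $|z'|\ge R$ we have $f\le\jb{z'}^{-7}\le\prod_j\jb{z'^{(j)}}^{-7/3}$, so that its contribution is bounded. Let $b=(\lambda\jb{z'^{(1)}}^2)^{-1}$. The region $r_2r_3\ge b$ contributes at most $\lambda A$.

In the remaining region we use $f\le A$. The function $(r_2r_3)^{-1}\one_{\{r_2r_3<b\}}$ is nonincreasing in $r_2$ and in $r_3$. Hence its integral over $|z'^{(2)}|,|z'^{(3)}|\le R$ is at most
\[
4\pi^2\big|\{(r_2,r_3)\in[0,R]^2:r_2r_3<b\}\big|=4\pi^2b\Big(1+\log\frac{R^2}b\Big)\le\frac{C}{\jb{z'^{(1)}}^2}.
\]
Integrating over $|z'^{(1)}|\le R$ we obtain a contribution at most $CA\lambda$.
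\end{proof}

\begin{proof}[Proof of Theorem \ref{lwp}]
We extend $q^N$ to functions of any sign by setting $q^N(f)=q^N(f_+)$. By dominated convergence, $Q^N_\theta(f)(z)$ is continuous in $(\theta,z)$. On bounded subsets of $X_s$ we have
\[
|q^N(f)-q^N(g)|\le C\|f-g\|_s(w_1w_2+w_3w_4),
\]
and therefore, by (\ref{gain1}),
\begin{equation}
|Q^N_\theta(f)-Q^N_\theta(g)|\le C\|f-g\|_s\,w\,\nu_\theta[w].\label{Lip}
\end{equation}
Thus $\overline Q{}^N$ is Lipschitz on bounded subsets of $X_s$. There is a unique maximal solution, and $\|f(t)\|_s$ is unbounded if $T_{\max}<\infty$. We have $\partial_tf\ge0$ where $f\le0$, and $\partial_tf\le0$ where $f\ge2N$. Hence $0\le f\le2N$.

If $|\varphi|\le C\jb z^2$, the symmetries of $\mu_L$ give
\begin{equation}
\int\overline Q{}^N(f)\varphi\,dz=\frac14\int dL\int q^N(f)(\varphi_1+\varphi_2-\varphi_3-\varphi_4)\,d\mu_L,\label{weak}
\end{equation}
where the integrals converge absolutely because $s>8$. This yields the conservation laws.

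Suppose that $T_{\max}<\infty$ and that $\|f(t)\|_\infty$ is bounded. Since $q^N\le(1+2\|f\|_\infty)f_3f_4$, Lemmas \ref{gain} and \ref{logest} imply
\[
\|f(t)\|_s\le\|f_0\|_s+C\int_0^t\|f(t')\|_s\log(e+\|f(t')\|_s)\,dt'.
\]
Then $\|f(t)\|_s$ is bounded, which is a contradiction.

It remains to prove (\ref{H}). Let $S(g)=\int[(1+g)\log(1+g)-g\log g]\,dz$. The integrand lies between $0$ and $yg-\log(1-e^{-y})$ for any $y>0$. Let $g=f+\kappa w$ with $0<\kappa<\frac12$. Taking $y=E^{-1/4}|z-\bar z|^2$ we obtain $0\le S(g)\le CE^{3/4}+O(\kappa)$. The function $\varphi=\log(1+1/g)$ is bounded by $C\log(\jb z/\kappa)$. Then (\ref{Lip}) gives, on compact time intervals,
\[
\frac{d}{dt}S(g)=\int\overline Q{}^N(g)\varphi\,dz+O\big(\kappa\log(1/\kappa)\big).
\]
Let $A=g_1g_2(1+g_3)(1+g_4)$ and $A'=g_3g_4(1+g_1)(1+g_2)$. By (\ref{weak}), the last integral equals
\[
\frac12\int dL\int\xi(g_3)\xi(g_4)(A-A')_+\log\frac{A}{A'}\,d\mu_L .
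\]
We now use $\log(A/A')\ge(A-A')/A$, integrate in time and let $\kappa\to0$. Since $\xi=1$ on $[0,N]$, Fatou's Lemma gives (\ref{H}).
\end{proof}

\subsection{Proof of Theorem \ref{limit}.}

Let
\[
e^\varepsilon(t)=\int_0^t\big[Q^N_{\omega t'/\varepsilon}(f(t'))-\overline Q{}^N(f(t'))\big]\,dt'.
\]
The function $Q^N_\theta(f(t))(z)-\overline Q{}^N(f(t))(z)$ is continuous in $(\theta,t,z)$ and has zero mean in $\theta$. On compact sets it is a uniform limit of finite sums of terms $c_n(t,z)e^{in\cdot\theta}$, with $n\neq0$ and $c_n$ smooth. Since $n\cdot\omega\ne0$, it follows that $e^\varepsilon\to0$ locally uniformly. By (\ref{gain2}) and (\ref{Lip}) we also have $|e^\varepsilon|\le Cw$. Hence $\sup_{t\le T}\|e^\varepsilon(t)\|_{s'}\to0$.

The difference $u=f^\varepsilon-f$ must solve
\[
u(t)=e^\varepsilon(t)+\int_0^t\big[Q^N_{\omega t'/\varepsilon}(f+u)-Q^N_{\omega t'/\varepsilon}(f)\big]\,dt'.
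\]
We apply (\ref{gain2}) and (\ref{Lip}) with $s'$ instead of $s$. On the set $\sup_t\|u\|_{s'}\le1$, the integral over an interval of length $\tau$ is Lipschitz in $u$, with constant $C(\tau+\varepsilon)$. We fix $\tau$ so that this constant is at most $\frac12$ for $\varepsilon$ small. The contraction principle extends $u$ uniquely from a time $t_0$ to $[t_0,t_0+\tau]$, with the bound
\[
\|u(t)\|_{s'}\le2\|u(t_0)\|_{s'}+4\sup_{t'\le T}\|e^\varepsilon(t')\|_{s'},
\]
provided that the right-hand side is at most one. A fixed number of steps covers $[0,T]$, and the convergence follows. The nonnegativity of $f^\varepsilon$ is obtained as in Theorem \ref{lwp}. \qed

\section{Distributions with small entropy production.}

The time variable plays no role in Sections 4 to 7, which concern only the functional $\D_{\delta,N}$.

\begin{definition}\label{adm}
A sequence $h_k\in L^1(\C^3)$, with parameters $\delta_k>0$ and $N_k\le\infty$, is \emph{admissible} if:
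\begin{itemize}
\item[(i)] $0\le h_k\le2N_k$, $N_k\to\infty$, and either $\delta_k\equiv1$ or $\delta_k\to0$;
\item[(ii)] $\D_{\delta_k,N_k}(h_k)$ is finite and tends to zero;
\item[(iii)] $h_k$ is bounded in $L^1_{loc}(\C^3\setminus\{z_*\})$ for some point $z_*$.
\end{itemize}
\end{definition}

Condition (iii) and Chebyshev's inequality imply that, for every $R$,
\begin{equation}
\lim_{\Lambda\to\infty}\sup_k\big|\{h_k\ge\Lambda\}\cap B_R\big|=0.\label{tight}
\end{equation}

\begin{proposition}\label{rigid}
An admissible sequence has a subsequence which converges almost everywhere to a function $h$. Either $h=0$, or
\[
h=\frac1{e^\psi-1}\quad\text{if }\delta_k\equiv1,\qquad h=\frac1\psi\quad\text{if }\delta_k\to0,
\]
where $\psi(z)=\alpha+\beta|z-z_0|^2$, with $\alpha,\beta\ge0$ and $\alpha+\beta>0$.
\end{proposition}

We use two classical facts about the Boltzmann equation in $\R^3$. Let $\mathcal Y$ be the set of the functions such that $0\le g\le e^{-|p|^2}$. Let
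\[
Q^+(g)=\iint g_3g_4|p_1-p_2|\,d\sigma\,dp_2,\qquad I(g)=\int|g_1g_2-g_3g_4|\,d\mu_{\R^3}.
\]
\begin{itemize}
\item[(B1)] The set $Q^+(\mathcal Y)$ is bounded in $H^1(\R^3)$ (cf. \cite{Lions}, \cite{BD}).
\item[(B2)] If $g\in\mathcal Y$ and $I(g)=0$, then $g=0$ or $g=e^{a+b\cdot p-c|p|^2}$ almost everywhere (cf. \cite{V}).
\end{itemize}

\begin{lemma}\label{equi}
For each $\eta>0$ there is $\tau>0$ such that, if $g\in\mathcal Y$, $I(g)\le\tau$ and $|v|\le\tau$, then $\|g(\cdot+v)-g\|_{L^1}\le\eta$.
\end{lemma}

\begin{proof}
It is enough to show that a sequence $g_k\in\mathcal Y$ with $I(g_k)\to0$ is relatively compact in $L^1$. We may assume that $g_k$ converges weakly to some $g$. If $g=0$ the convergence is strong. Otherwise $\nu_k=4\pi\,g_k*|\cdot|$ converges locally uniformly to a positive continuous function. Since $\|g_k\nu_k-Q^+(g_k)\|_{L^1}\le I(g_k)$, the compactness follows from (B1).
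\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $\Gamma(y)=y/(1+y)$ if $\delta_k\equiv1$, and $\Gamma(y)=e^{-1/y}$ if $\delta_k\to0$. We write $h_i=h_k(z_i)$ and $\Gamma_i=\Gamma(h_i)$.

\emph{Step 1.} Fix $\Lambda$ and $\eta\in(0,1)$. We claim that, for $k$ large,
\begin{equation}
\max_ih_i\le\Lambda,\quad\Gamma_1\Gamma_2-\Gamma_3\Gamma_4\ge\eta\quad\Longrightarrow\quad\Delta(h_k)\ge c(\Lambda,\eta).\label{claim}
\end{equation}
We may assume that $N_k\ge\Lambda$. If $\delta_k=1$, then $J=(\Gamma_1\Gamma_2-\Gamma_3\Gamma_4)\prod_i(1+h_i)\ge\eta$, and the claim is clear. If $\delta_k\to0$, let $U=1/h_1+1/h_2$ and $V=1/h_3+1/h_4\le\infty$. Then $U\le1/\eta$ and $V\ge U+\eta$. Hence $h_1h_2\ge\eta^2$ and $1-U/V\ge\eta^2/2$. As soon as $\delta_k\Lambda\le\eta^4/4$ we obtain
\[
J=h_1h_2(h_3+h_4)\Big(1-\frac UV\Big)+\delta_k(h_1h_2-h_3h_4)\ge\frac{\eta^2}4h_1h_2(\delta_k+h_3+h_4).
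\]
Thus $\Delta\ge\eta^6/16$, and (\ref{claim}) is proved.

The measure $e^{-|z_1|^2-|z_2|^2}d\mu_L\,dL$ is finite, and its four marginals are absolutely continuous. By (\ref{tight}), (\ref{claim}) and the symmetry $(1,2)\leftrightarrow(3,4)$, the bounded function $\Gamma_1\Gamma_2-\Gamma_3\Gamma_4$ tends to zero in this measure. Therefore $g_k=e^{-|z|^2}\Gamma(h_k)$ satisfies
\begin{equation}
\int I(g_k|_L)\,dL\to0.\label{Ito0}
\end{equation}
Here we identify $L=e^{i\theta}(x+i\R^3)$ with $\R^3$, so that $g_k|_L\in\mathcal Y$.

\emph{Step 2.} Along a subsequence, the integral of $I(g_k|_L)$ with respect to $x$ tends to zero for almost every $\theta$. Fix such a $\theta$, and let $\eta,\tau$ be as in Lemma \ref{equi}. For $v\in ie^{i\theta}\R^3$ with $|v|\le\tau$ we have
\[
\|g_k(\cdot+v)-g_k\|_{L^1(\C^3)}\le\int\min\{\eta,Ce^{-|x|^2}\}\,dx+C\big|\{x:I(g_k|_L)>\tau\}\big|.
\]
The first term is small with $\eta$, and the second tends to zero. For almost every pair $\theta,\theta'$ the two spaces of translations span $\C^3$. By the Kolmogorov--Riesz Theorem, a subsequence of $g_k$ converges in $L^1$ and almost everywhere to a function $g$. Then $h_k\to h$ almost everywhere, and $h$ is finite by (\ref{tight}).

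\emph{Step 3.} By (\ref{Ito0}), Fatou's Lemma and (B2), the restriction of $g$ to almost every fibre is zero or a Maxwellian. Up to null sets, $\{g>0\}$ is then invariant under two complementary spaces of translations. Hence $g=0$, or $g>0$ almost everywhere.

In the second case let $\psi=-\log\Gamma(h)$. On almost every fibre, $\psi$ is a polynomial of degree at most two with scalar Hessian. Consider two complementary families of parallel fibres with this property. Lagrange interpolation along the first family, with nodes on ten generic fibres of the second one, shows that $\psi$ agrees almost everywhere with a polynomial on $\R^6$. By continuity, its Hessian $\mathcal H(z)$ is scalar on $ie^{i\theta}\R^3$ for all $z$ and $\theta$. This means that $\mathcal H(u,v)=0$ and $\mathcal H(u,u)=\mathcal H(v,v)$ whenever $u,v$ are unit vectors in two different factors $\C$. Thus $\mathcal H(z)=2\beta(z)\,\mathrm{Id}$, and the symmetry of the third derivatives forces $\beta$ to be constant. Since $\psi>0$ almost everywhere, it has the stated form.
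\end{proof}

The next result shows that no mass concentrates at the points where $\psi>0$.

\begin{lemma}\label{thermal}
Suppose that $\delta_k\equiv1$ and $h_k\to h=(e^\psi-1)^{-1}$ as in Proposition \ref{rigid}. If $K$ is compact and $\psi\ge5\eta>0$ on $K$, then $\int_Kh_k\one_{\{h_k\ge1/\eta\}}\to0$.
\end{lemma}

\begin{proof}
Let $\psi_k=\log(1+1/h_k)$. Let $Z_k$ be the subset of $K+B_2$ where $|\psi_k-\psi|>\eta$ or $h_k>N_k$. Then $|Z_k|\to0$.

Given $z_1\in K$, consider the collisions on the fibres $L_\theta(z_1)$ with $|z_2-z_1|\le1$, with the measure $|z_1-z_2|\,d\sigma\,dz_2\,d\theta$. By (\ref{F2}) and (\ref{Carl}), the laws of $z_i-z_1$, $i=2,3,4$, are absolutely continuous in $\C^3$. They do not depend on $z_1$. Hence, for $k$ large and uniformly in $z_1$, at least half of these collisions have $z_2,z_3,z_4\notin Z_k$.

Suppose also that $h_k(z_1)\ge1/\eta$, so that $\psi_k(z_1)\le\eta$. Since $\psi$ is a collision invariant,
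\[
Y:=\psi_k(z_3)+\psi_k(z_4)-\psi_k(z_1)-\psi_k(z_2)\ge\psi(z_1)-4\eta\ge\eta.
\]
Moreover $h_k(z_2)\ge c$. Therefore $\Delta(h_k)\ge h_k(z_1)h_k(z_2)(1-e^{-Y})^2\ge c\,h_k(z_1)$. We integrate and use (\ref{F1}) and $\D_{1,N_k}(h_k)\to0$.
\end{proof}

\section{Spreading of the particles along one fibre.}

A collision towards much less occupied states produces entropy at the classical collision rate, however large the occupation numbers are.

\begin{lemma}\label{point}
Let $0\le h\le2N$. If $\max\{h_3,h_4\}\le\frac12\min\{h_1,h_2\}$, then $\Delta(h)\ge\frac14h_1h_2$.
\end{lemma}

\begin{proof}
We have $h_3,h_4\le N$. Also $h_3h_4\le\frac14h_1h_2$, $h_1h_3h_4\le\frac12h_1h_2h_3$ and $h_2h_3h_4\le\frac12h_1h_2h_4$. Then $J\ge\frac12h_1h_2(\delta+h_3+h_4)$. It remains to use $(\delta+h_3+h_4)^2\ge(\delta+h_3)(\delta+h_4)$.
\end{proof}

For $\phi\ge0$ and a fibre $L$ we define the mass and the number of separated pairs:
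\[
n[\phi](L)=\int_L\phi,\qquad P_\eta[\phi](L)=\iint_{L\times L}\one_{\{|z-z'|\ge\eta\}}\phi(z)\phi(z')\,dz\,dz'.
\]

\begin{lemma}\label{fill}
Given $R\ge1$ and $0<\eta\le1$ there is $c_0=c_0(R,\eta)>0$ with the following property, for any $\delta$, $N$, $L$ and $\Lambda\ge0$. Let $0\le\phi\le h\le2N$, with $\phi=0$ outside $B_R\cap\{h\ge\Lambda\}$. Suppose that $n=n[\phi](L)<\infty$, $P=P_\eta[\phi](L)>0$ and $\D_L(h)\le c_0P$. Then
\begin{equation}
\Big|\Big\{z\in L\cap B_{2R}:\ h(z)\ge\max\Big\{\frac\Lambda4,\ c_0\frac Pn\Big\}\Big\}\Big|\ge c_0.\label{filled}
\end{equation}
\end{lemma}

\begin{proof}
We work in $L$. Let $\tau>0$, and let $0\le u\le h$ vanish outside $B_{2R}$. We restrict the measure $u_1\phi_2\,d\mu_L$ to the collisions such that
\[
|z_1-z_2|\ge\tau,\qquad|\sigma\cdot(z_1-z_2)|\le\tfrac12|z_1-z_2|,\qquad h_3\ge\tfrac12\min\{h_1,h_2\},
\]
and we denote by $T_\tau u$ the density of its marginal in $z_3$.

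The second condition defines a symmetric subset of $S^2$ with area $2\pi$. If the third condition fails for both $\sigma$ and $-\sigma$, then $u_1\phi_2\le4\Delta(h)$ by Lemma \ref{point}. Therefore
\begin{equation}
\int T_\tau u\ge\pi\tau\iint\one_{\{|z-z'|\ge\tau\}}u(z)\phi(z')\,dz\,dz'-2\D_L(h).\label{Tmass}
\end{equation}
On the selected collisions we have $|z_3-z_1|,|z_3-z_2|\ge\tau/2$, and
\[
u_1\phi_2\le(u_1+\phi_2)\min\{h_1,h_2\}\le2(u_1+\phi_2)h_3.
\]
Using (\ref{Carl}), and the same formula with $1$ and $2$ exchanged, we obtain
\begin{equation}
T_\tau u\le\frac{CR^2}\tau\Big(n+\int u\Big)h.\label{Tdom}
\end{equation}

We apply this construction twice. In the rest of the proof the constants depend only on $R$ and $\eta$, and $c_0$ is chosen small at the end. Let $m=P/n\le n$.

By (\ref{Tdom}) there is $C_1$ such that $u=T_\eta\phi/(C_1n)\le h$. This function vanishes outside $B_{\sqrt2R}\cap\{h\ge\Lambda/2\}$, and $\int u\ge cm$ by (\ref{Tmass}). Consider a slab of width $b$. By Archimedes' theorem, the set of the $\sigma$ for which $z_3$ lies in the slab has area at most $4\pi b/|z_1-z_2|$. Hence
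\begin{equation}
\int_{\text{slab}}u\le Cmb.\label{slab}
\end{equation}
In particular $\int u\le Cm$. Moreover, we can fix $\tau=\tau(R,\eta)$ such that no ball of radius $\tau$ contains more than half of the mass of $u$. The double integral in (\ref{Tmass}) is then at least $cmn=cP$.

Thus, for a suitable $C_2$, the function $v=T_\tau u/(C_2n)$ satisfies $v\le h$ and $\int v\ge cm$. It vanishes outside $B_{2R}\cap\{h\ge\Lambda/4\}$. By (\ref{slab}), for each direction, the integral of $u$ on almost every plane orthogonal to it is at most $Cm$. Then (\ref{Carl}) gives
\[
v(z)\le\frac{Cm}n\int\frac{\phi(z')}{|z-z'|}\,dz'.
\]
By Minkowski's inequality, $\|v\|_{L^2}\le Cm$. Finally,
\[
cm\le\int v\le c_0m\,|L\cap B_{2R}|+Cm\,|\{v\ge c_0m\}|^{1/2},
\]
which implies (\ref{filled}) if $c_0$ is small.
\end{proof}

\section{Large occupation numbers accumulate at only one point.}

The goal of this Section is the following result.

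\begin{proposition}\label{onepoint}
Let $h_k$ be admissible and let $\Lambda_k\to\infty$. Suppose that the functions $0\le\phi_k\le h_k\one_{\{h_k\ge\Lambda_k\}}$ are bounded in $L^1$ and converge weakly to a measure. Then the support of this measure contains at most one point.
\end{proposition}

We begin by putting together the sets given by Lemma \ref{fill} on the different fibres.

\begin{lemma}\label{mix}
Let $h_k$ be admissible, and let $R,\eta,c_0$ be as in Lemma \ref{fill}. There exist $\rho>0$ and $C$, independent of $k$ and of $\Lambda\ge0$, such that the following holds. Let $0\le\phi\le h_k$ vanish outside $B_R\cap\{h_k\ge\Lambda\}$, with $\int\phi\le1$. Let $P=P_\eta[\phi]$ and
\[
\mathcal G=\{L:\ n[\phi](L)<\infty,\ P(L)>0,\ \D_L(h_k)\le c_0P(L)\}.
\]
\begin{itemize}
\item[(i)] Suppose that $\phi$ vanishes outside the union of two balls of radius $\rho$. Then there are sets $S_L\subset L\cap B_{2R}\cap\{h_k\ge\Lambda/4\}$, $L\in\mathcal G$, with $|S_L|\ge c_0/2$, such that the measure
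\[
\varphi\mapsto\int_{\mathcal G}P(L)\Big(\int_{S_L}\varphi\Big)dL
\]
has a density $G\le Ch_k$, and $\int G\le C$.
\item[(ii)] Without any further assumption on $\phi$,
\begin{equation}
\int P\,dL=\iint\one_{\{|z-z'|\ge\eta\}}\phi(z)\phi(z')W(z-z')\,dz\,dz'\le C.\label{pair}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $a,b$ be the centres of the balls. We define $S_L$ by removing from the set in (\ref{filled}) the ball $B(z_*,\rho)$, as well as the points such that $|z^{(j)}-a^{(j)}|\le2\rho$ or $|z^{(j)}-b^{(j)}|\le2\rho$ for some $j$. The removed volume is at most $CR^2\rho$, and we fix $\rho$ so that it is smaller than $c_0/2$.

By (\ref{F1}), the density $G(z)$ is the integral of $P(L_\theta(z))$ over those $\theta$ for which $L_\theta(z)\in\mathcal G$ and $z\in S_{L_\theta(z)}$. For these $\theta$ we have $P\le c_0^{-1}n[\phi]\,h_k(z)$. Moreover, if $G(z)>0$ and $\phi(z')>0$, then $W(z-z')\le(\pi\rho)^{-3}$. Hence (\ref{F2}) gives $G\le c_0^{-1}(\pi\rho)^{-3}h_k$. Since $G$ vanishes outside $B_{2R}\setminus B(z_*,\rho)$, Definition \ref{adm} implies $\int G\le C$.

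(ii) The equality is (\ref{F3}). In the situation of (i) we have
\[
\int P\,dL\le\frac1{c_0}\D_{\delta_k,N_k}(h_k)+\frac2{c_0}\int G\le C.
\]
In general, we cover $B_R$ with finitely many balls of radius $\rho$ and sum over the pairs of balls.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onepoint}]
Suppose that the support contains two points $a\ne b$. We take $k$ large, and all the constants below are independent of $k$.

\emph{Step 1. A superposition of filled fibres.} Let $R=|a|+|b|+1$ and $\eta=\min\{1,\frac12|a-b|\}$, and let $\rho$ be as in Lemma \ref{mix}. We restrict $\phi_k$ to the balls of radius $\min\{\rho,\eta/2\}$ around $a$ and $b$, and we multiply it by a constant so that $\int\phi_k\le1$. Each ball carries a mass at least $c$, and therefore $\int P_\eta[\phi_k]\,dL\ge c$ by (\ref{F3}). The fibres outside $\mathcal G$ contribute at most $\D_{\delta_k,N_k}(h_k)/c_0$, which tends to zero.

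We apply Lemma \ref{mix} and divide by a constant. We obtain measures $\Pi_k$ on the set of fibres, with mass at most one, sets $S_{k,L}\subset L\cap B_{2R}$, and functions $G_k$ such that
\begin{equation}
\begin{gathered}
\int\varphi\,G_k\,dz=\int\Big(\int_{S_{k,L}}\varphi\Big)\Pi_k(dL),\\
G_k\le h_k\one_{\{h_k\ge\Lambda_k/4\}},\qquad 0<m\le\int G_k\le1.
\end{gathered}\label{Gk}
\end{equation}
We also denote by $G_k$ the measure $G_k\,dz$.

\emph{Step 2. The filled fibres are in general position.} We claim that for each $\kappa>0$ there is $\tau\in(0,1)$ such that, for every line $\ell\subset\C$ and every $j$,
\begin{equation}
G_k\{z:\dist(z^{(j)},\ell)\le\tau\}\le\kappa.\label{strip}
\end{equation}
Suppose that (\ref{strip}) fails for some $\tau,k,\ell,j$. Let $\tau\le r\le1$. The part of the strip in the disc of radius $2R$ can be divided into at most $C/r$ sets of diameter at most $3r$. By the Cauchy--Schwarz inequality,
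\[
G_k\otimes G_k\{|z^{(j)}-z'^{(j)}|\le3r\}\ge c_1\kappa^2r.
\]
A product of three discs of radii $3r,\eta',\eta'$ meets each fibre in a set of volume at most $24r\eta'^2$. By (\ref{Gk}), the pairs which also satisfy $|z-z'|<\eta'$ have measure at most $24r\eta'^2$. We choose $\eta'=\eta'(\kappa)\le1$ with $48\eta'^2\le c_1\kappa^2$. Then
\[
G_k\otimes G_k\{|z^{(j)}-z'^{(j)}|\le3r,\ |z-z'|\ge\eta'\}\ge\tfrac12c_1\kappa^2r.
\]
We integrate with respect to $dr/r^2$ on $[\tau,1]$, and we use that $W(y)\ge c/|y^{(j)}|$ on $B_{4R}$. This gives
\[
\kappa^2\log\frac1\tau\le C\iint\one_{\{|z-z'|\ge\eta'\}}G_k(z)G_k(z')W(z-z')\,dz\,dz'.
\]
Since $G_k\le h_k$, estimate (\ref{pair}), with $2R$ and $\eta'$, bounds the right-hand side by a constant $C(\kappa)$. This is impossible for $\tau$ small, and the claim follows.

\emph{Step 3. The fibres which join two filled fibres.} We take $\kappa=m^2/12$ and the corresponding $\tau$. Consider the measure
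\[
\one_{S_{k,L}}(z)\,\one_{S_{k,L'}}(z')\,dz\,dz'\,\Pi_k(dL)\,\Pi_k(dL'),\qquad L=\textstyle\prod\ell_j,\quad L'=\prod\ell'_j.
\]
Its mass is at least $m^2$. We restrict it to the set where
\begin{equation}
\dist(z'^{(j)},\ell_j)>\tau,\qquad\dist(z^{(j)},\ell'_j)>\tau,\qquad j=1,2,3.\label{transv}
\end{equation}
By (\ref{strip}), the restriction has mass at least $m^2-6\kappa=m^2/2$. On this set $|z-z'|>\tau$, and there is a unique fibre $L''=\prod\ell''_j$ through $z$ and $z'$.

For fixed $L,L'$ the map $(z,z')\mapsto L''$ is injective, because $z^{(j)}$ and $z'^{(j)}$ are the intersections of $\ell''_j$ with $\ell_j$ and $\ell'_j$. Its Jacobian is given by the classical formula for the measure of the lines which join two curves (cf. \cite{Sa}):
\[
d\ell''_j=\frac{|\sin\vartheta_j\sin\vartheta'_j|}{\pi|z^{(j)}-z'^{(j)}|}\,dz^{(j)}\,dz'^{(j)}.
\]
Here $\vartheta_j,\vartheta_j'$ are the angles of $\ell''_j$ with $\ell_j,\ell'_j$, and $dz^{(j)},dz'^{(j)}$ are the length elements on these two lines. By (\ref{transv}), both sines are at least $\tau/(4R)$ in absolute value. Therefore the law of $L''$ has a density $\varrho_k$ with respect to $dL$, and
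\[
\varrho_k\le C,\qquad\int\varrho_k\,dL\ge m^2/2.
\]
This density vanishes outside the set of the fibres which meet $B_{2R}$, which has finite measure. Hence $\varrho_k\ge c$ on a set of fibres of measure at least $c$.

On the other hand, the law of $(z,z')$ is bounded above by
\[
\one_{\{|z-z'|\ge\tau\}}G_k(z)G_k(z')\le C\,\one_{\{|z-z'|\ge\tau\}}G_k(z)G_k(z')W(z-z').
\]
Then (\ref{F3}) gives $\varrho_k\le CP_\tau[G_k]$. We conclude that $P_\tau[G_k]\ge c$ on a set of fibres of measure at least $c$.

Since $\int\D_L(h_k)\,dL\to0$, Lemma \ref{fill} applies to $G_k$, with $2R$, $\tau$ and $\Lambda_k/4$, on at least half of these fibres. Integrating (\ref{filled}) and using (\ref{F1}) we obtain
\[
\big|\{h_k\ge\Lambda_k/16\}\cap B_{4R}\big|\ge c,
\]
which contradicts (\ref{tight}).
\end{proof}

\section{Estimating the mass contained in small balls.}

Let $\mathcal C_f(r)=\sup_a\int_{B(a,r)}f$ be the concentration function of $f$. If $N=\infty$ we understand that $\mathcal C_f(N^{-\gamma})=\mathcal C_f(0)=0$.

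\begin{proposition}\label{small}
Given $M>0$ and $0<\gamma<\frac16$, there exists $C$ such that, if $1\le N\le\infty$, $0\le f\le2N$ and $\int f\le M$, then
\begin{equation}
\mathcal C_f(r)\le\mathcal C_f(N^{-\gamma})+Cr\sqrt{1+\D_{1,N}(f)}\qquad\text{for all }r>0.\label{Morrey}
\end{equation}
\end{proposition}

\begin{proof}
We measure the presence of two separated groups of particles at the scale $r$ by means of
\[
\mathcal M_f(r)=\sup_{3r\le|a-b|\le16r}\ \min\Big\{\int_{B(a,r)}f,\ \int_{B(b,r)}f\Big\}.
\]
Let $K=6\gamma/(1-6\gamma)$. Given $l>0$ with $l\ge N^{-1/6}$, let $\Omega_l(r)=r+(l/r)^K$. We claim that
\begin{equation}
\mathcal M_f(r)\le C(M,\gamma)\,\Omega_l(r)\sqrt{1+\D_{1,N}(f)}\qquad\text{for all }r>0.\label{two}
\end{equation}

Suppose that this is false. Then there are $f_k,N_k,l_k$ such that $D_k=\D_{1,N_k}(f_k)$ is finite and
\[
\kappa_k:=\sup_{r>0}\frac{\mathcal M_{f_k}(r)}{\Omega_{l_k}(r)}\qquad\text{satisfies}\qquad\frac{\kappa_k^2}{1+D_k}\to\infty.
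\]
Notice that $\kappa_k<\infty$, because $\inf\Omega_{l_k}>0$. We choose $r_k$, and points $a_k,b_k$ as in the definition of $\mathcal M_{f_k}(r_k)$, such that the smaller of the two masses is $m_k\ge\frac12\kappa_k\Omega_{l_k}(r_k)$. Since $m_k\le M$, we have $r_k\to0$ and $l_k/r_k\to0$. We define
\[
\lambda_k=m_kr_k^{-6},\qquad h_k(z)=\lambda_k^{-1}f_k(a_k+r_kz).
\]
Using (\ref{scale}) we obtain
\[
\frac1{\lambda_k}\le\frac{2r_k^5}{\kappa_k}\to0,\qquad\frac{N_k}{\lambda_k}\ge\frac1M\Big(\frac{r_k}{l_k}\Big)^6\to\infty,
\]
\[
\D_{1/\lambda_k,N_k/\lambda_k}(h_k)=\frac{r_k^2D_k}{m_k^2}\le\frac{4D_k}{\kappa_k^2}\to0.
\]
The choice of $r_k$ also gives
\begin{equation}
\mathcal M_{h_k}(r)\le2\max\{r,r^{-K}\}\qquad\text{for all }r>0.\label{growth}
\end{equation}

We check condition (iii) of Definition \ref{adm}. It holds if $h_k$ is bounded in $L^1_{loc}$. Otherwise there are a subsequence and a point $z_*$ such that the mass of $h_k$ in every ball around $z_*$ tends to infinity. Given $b\ne z_*$, we apply (\ref{growth}) with $r=|b-z_*|/4$. It shows that the mass of $h_k$ in $B(b,r)$ is bounded. Thus, in both cases, a subsequence of $h_k$ is admissible.

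By Proposition \ref{rigid} we may assume that $h_k\to h$ almost everywhere. If $h=1/\psi$, Fatou's Lemma gives $\liminf\mathcal M_{h_k}(r)\ge cr^4$ for $r\ge1$. This contradicts (\ref{growth}). Hence $h=0$, and there is a sequence $\Lambda_k\to\infty$ such that $\int_{B_{17}}\min\{h_k,\Lambda_k\}\to0$.

The balls $B_1$ and $B((b_k-a_k)/r_k,1)$ are at distance at least one, and $h_k$ has mass at least one in each of them. For $k$ large we can then choose $\phi_k\le(h_k-\Lambda_k)_+$, vanishing outside these balls, with mass $\frac12$ in each of them. Any weak limit of $\phi_k$ has two points in its support. This contradicts Proposition \ref{onepoint}, and (\ref{two}) is proved.

We now sum over the scales. A ball of radius $8r$ can be covered with a bounded number of balls $B(a_i,r)$ whose centres lie in it. Let $B(a_1,r)$ be the heaviest one. The balls with $|a_i-a_1|<3r$ are contained in $B(a_1,4r)$. Each of the others has mass at most $\mathcal M_f(r)$. Therefore
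\[
\mathcal C_f(8r)\le\mathcal C_f(4r)+C\mathcal M_f(r).
\]
If $\rho\ge l^{6\gamma}=l^{K/(K+1)}$, then $\Omega_l(\rho/4)\le C\rho$, and (\ref{two}) gives
\[
\mathcal C_f(2\rho)\le\mathcal C_f(\rho)+C\rho\sqrt{1+\D_{1,N}(f)}.
\]
We add these inequalities for $\rho=2^il^{6\gamma}<r$, $i\ge0$. This yields (\ref{Morrey}) with $l^{6\gamma}$ in place of $N^{-\gamma}$. If $N<\infty$ we take $l=N^{-1/6}$. If $N=\infty$ we let $l\to0$ and use that $f$ is integrable.
\end{proof}

\section{End of the proof of Theorem \ref{main}.}

\begin{proposition}\label{struct}
Let $E>0$, $M>M_c(E)$ and $0<\gamma<\frac16$. Let $1\le N_k\le\infty$ with $N_k\to\infty$. Suppose that the functions $0\le f_k\le2N_k$ have mass $M$, centre $0$ and energy $E$, and that $\D_{1,N_k}(f_k)\to0$. Then, along a subsequence, $N_k<\infty$, and there exist $a_k\to0$ and $\beta\in[\beta_E,\infty]$ such that
\[
f_k\one_{\{|z-a_k|\ge N_k^{-\gamma}\}}\to\mathcal P_\beta\qquad\text{in }L^1(\C^3).
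\]
\end{proposition}

\begin{proof}
After discarding finitely many terms, the sequence is admissible with $\delta_k\equiv1$. We may assume that $f_k\to h$ as in Proposition \ref{rigid}. By Fatou's Lemma, $\int h\le M$ and $\int|z|^2h\le E$.

We first check that $\int h\le M_c(E)$. Suppose that $h\ne0$, so that $\beta>0$. With $Z_i(\alpha)=\sum_{n\ge1}e^{-\alpha n}n^{-i}$ we have
\[
\int h=\pi^3\beta^{-3}Z_3,\qquad E\ge\int|z-z_0|^2h=3\pi^3\beta^{-4}Z_4.
\]
Hence $(\int h)^4\le\frac{\pi^3}{27}E^3Z_3^4/Z_4^3$. The logarithmic derivative of $Z_3^4/Z_4^3$ is $3Z_3/Z_4-4Z_2/Z_3$. It is negative, because $Z_3^2\le Z_2Z_4$. The maximum is then attained at $\alpha=0$, where the bound equals $M_c(E)^4$. Thus
\[
m:=M-\int h\ge M-M_c(E)>0.
\]

The bound on the energy makes the sequence $f_k$ tight. If $\Lambda_k\to\infty$ slowly enough, then $\min\{f_k,\Lambda_k\}\to h$ in $L^1$. A subsequence of $\phi_k=(f_k-\Lambda_k)_+$ converges weakly to a measure of mass $m$. By Proposition \ref{onepoint}, this measure is a Dirac mass at some point $z_\infty$. If $h\ne0$, Lemma \ref{thermal} implies $\psi(z_\infty)=0$, that is, $\alpha=0$ and $z_0=z_\infty$. In all cases $h=\mathcal P_\beta(\cdot-z_\infty)$ with $\beta\in[\beta_E,\infty]$. The first moments converge, because the second moments are bounded. This gives $Mz_\infty=0$.

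For each $r>0$ we have $\liminf\mathcal C_{f_k}(r)\ge m$. We use (\ref{Morrey}) and let $r\to0$ to obtain
\[
\liminf_{k\to\infty}\mathcal C_{f_k}(N_k^{-\gamma})\ge m>0.
\]
In particular $N_k<\infty$ for $k$ large. We choose balls $B(a_k,N_k^{-\gamma})$ in which $f_k$ has mass at least $m-o(1)$. The mass of $\min\{f_k,\Lambda_k\}$ in these balls tends to zero. Therefore the mass of $\phi_k$ outside them tends to zero. This implies $a_k\to0$ and the stated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functional $\D_{1,\infty}$ is invariant under translations. Proposition \ref{struct} excludes sequences with $N_k\equiv\infty$. Hence there is $c_*=c_*(M,E)>0$ such that
\[
\D_{1,\infty}(f)\ge c_*
\]
for every $f\ge0$ with mass $M$ and internal energy $E$. These two quantities are preserved by the solution, so that (\ref{H}) gives
\[
T_{\max}\le T_0:=C_0E^{3/4}/c_*.
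\]
By Theorem \ref{lwp}, $\|f(t)\|_\infty$ is unbounded as $t\to T_{\max}^-$.
\end{proof}

\section{Finite time condensation.}

\begin{proof}[Proof of Theorem \ref{cond}]
We may assume that $\bar z=0$. There exist $c_*>0$ and $N_*$, depending only on $M,E,\gamma,\eta$, with the following property. If $N_*\le N<\infty$, and $0\le f\le2N$ has mass $M$, centre $0$, energy $E$ and $\D_{1,N}(f)<c_*$, then $f$ satisfies (\ref{profile}) for some $a\in B_\eta$ and some $\beta\in[\beta_E,\infty]$. Indeed, a sequence of counterexamples with $c_*=1/k$ and $N_*=k$ would contradict Proposition \ref{struct}.

By (\ref{H}), the set of the times at which $\D_{1,N}(f^N(t))\ge c_*$ has measure at most $T_*:=C_0E^{3/4}/c_*$. At all the other times (\ref{profile}) holds. Finally, (\ref{atom}) follows from (\ref{profile}), the conservation of mass and $\int\mathcal P_\beta\le M_c(E)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{even}]
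By uniqueness, $f^N(t)$ is even. Let $t$ be a time at which (\ref{profile}) holds, and let $B=B(a,N^{-\gamma})$. Suppose that $B$ and $-B$ are disjoint. Then (\ref{atom}) and (\ref{profile}) give
\[
M-M_c(E)-\eta\le\int_{-B}f^N(t)\le\eta+\int_{-B}\mathcal P_{\beta_E}.
\]
This is impossible for $N$ large, uniformly in $t$. Hence $0\in B$, and $B\subset B_{2N^{-\gamma}}$. For each $r>0$ and $N$ large, it follows that
\[
\int_0^T\int_{\{|z|\le r\}}f^N\,dz\,dt\ge(T-T_*)(M-M_c(E)-\eta).
\]
We pass to the limit in $N$, and then let $r\to0$.
\end{proof}

\end{document}
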